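\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}

\begin{document}

\title{Non-isotropic distance sets of lattice-like sets\\ below the Falconer exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S\subset\R^d$ be Falconer's lattice-based set of dimension $s$, and let
$K$ be a smooth symmetric convex body with positive curvature. Iosevich and
Rudnev studied the $K$-distances of $S$ at the endpoint $s=\frac d2$ for
$d\ge4$, losing a logarithm for $d=3$. We show that for $d\ge3$ the exponent
$\frac d2$ can be the threshold only if $K$ is an ellipsoid. For every other
$K$, the distance set has positive Lebesgue measure as soon as
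$s>\frac{5d(d-1)}{12d-15}$, which means $s>\frac{10}7$ in three dimensions.
For ellipsoids we reach $s=\frac d2$ for all $d\ge3$, if the scales of the
construction grow fast enough.

We also find, for all $d\ge2$, the best possible general bound for the number
of pairs of lattice points in $qK$ whose norms differ by at most $1/q$. This
removes the logarithmic loss in the three-dimensional distance count, and gives
$q^2/\log q$ separated distances in the plane.
\end{abstract}

\noindent{\bf Keywords:} Distance sets, lattice points in thin shells, shadow boundaries\\
{\bf AMS subject classification} 42B, 11P21, 28A75

\subsection*{1. Introduction}

Falconer \cite{Fa} asked whether a compact subset of $\R^d$ of Hausdorff
dimension greater than $\frac d2$ must determine a set of Euclidean distances of
positive measure. An affirmative answer has recently been given by OpenAI
\cite{OA}; see also \cite{BIY}, \cite{IL}. Results for smooth curved norms, with
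larger exponents, are in \cite{GIOW}, \cite{DORZ}. None of these theorems applies
to sets of dimension $\frac d2$ or less.

The exponent comes from the following example. Let $B(x,r)$ denote a closed ball
for the Euclidean norm $\|\cdot\|$, and $B=B(0,1)$. Fix $0<s<d$ and integers
$q_1\ge2$, $q_{i+1}>q_i^i$. Put
\[
r_i=q_i^{-d/s},\qquad S_i=\bigcup_{a\in q_i^{-1}\Z^d\cap B}B(a,r_i),\qquad
S=\bigcap_iS_i .
\]
The set $S$ has dimension $s$. An integral quadratic form takes only $O(q^2)$
values on $\Z^d\cap 2qB$, so the Euclidean distance set of $S$ is null for
$s<\frac d2$.

Throughout, $K$ is an origin-symmetric convex body whose boundary is $C^\infty$
and has positive Gaussian curvature. We write $N(x)=|x|_K$ for its norm, $N^*$
for the norm of the dual body $K^*$, and $\Delta_K(S)=\{N(x-y):x,y\in S\}$. The
main theorem of Iosevich and Rudnev \cite{IR} states that $|\Delta_K(S)|>0$ for
$s\ge\frac d2$ and $d\ge4$. For $d=3$ it has a logarithmic loss, and $d=2$ is
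left open. For $d\ge3$ set
\[
\eta_d=\frac{2d-5}{5(d-1)},\qquad
s_d=\frac d{2+\eta_d}=\frac{5d(d-1)}{12d-15}<\frac d2 .
\]
Thus $s_3=\frac{10}7$, $s_4=\frac{20}{11}$, and $s_d/d\to\frac5{12}$.

\begin{theorem}\label{main}
The set $\Delta_K(S)$ has positive Lebesgue measure in each of the following
cases.
\begin{itemize}
\item[(i)] $d\ge3$, $K$ is not an ellipsoid, and $s>s_d$.
\item[(ii)] $d\ge3$, $K$ is an ellipsoid, $s\ge\frac d2$, and
$q_{i+1}\ge\Phi_K(q_i)$ for large $i$, where $\Phi_K$ is a function depending
only on $K$.
\item[(iii)] $d\ge2$, $K$ is arbitrary, and $s>\frac d2$.
\end{itemize}
\end{theorem}

The principal assertion is (i). It needs no genericity or Diophantine assumption
on $K$. We do not claim that $s_d$ is optimal, but it cannot be replaced by a
number below $\frac d3$: if $K$ is a body of revolution about a coordinate axis,
then $N$ takes $O(q^3)$ values on $\Z^d\cap2qB$. The Euclidean ball shows that
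the exponents in (ii) and (iii) are sharp. For the disc, $s=1$ fails by Landau's
theorem on sums of two squares; we do not decide the case $s=1$ for other planar
bodies. Part (iii), which for ellipsoids is contained in \cite{OA}, is a
by-product.

On the discrete side, \cite{IR} finds $\gtrsim q^2$ separated distances in
$\Z^d\cap qK$ for $d\ge4$, and $\gtrsim q^2/\log^2q$ for $d=3$. We obtain $q^2$
for $d=3$, $q^2/\log q$ for $d=2$, and $q^{2+\eta}$ for every $\eta<\eta_d$ when
$d\ge3$ and $K$ is not an ellipsoid. The first two bounds come from the pair
count in Theorem \ref{energy}. Huang's theorem \cite{H2} on rational points near
hypersurfaces, applied to the cone $N(x)=N(y)$, gives that count up to a power of
$\log q$ for $d\ge3$, and up to $\exp(c\sqrt{\log q})$ for $d=2$. A result
similar in spirit to (i) is due to Smith \cite{Sm}, who passes the critical scale
for rational points near a hypersurface, by an ineffective factor, once rational
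quadrics are excluded.

As in \cite{IR}, we estimate a distance measure in $L^2$. Van der Corput
differencing reduces this to counting pairs $a,a+h$ of nearly equal norm, with
$h$ confined to an elongated box. There are two kinds of pairs.
\begin{itemize}
\item If $h$ is short, we use an angularly localized form of the recursion
between $K$ and $K^*$. Such recursions are due to M\"uller \cite{Mu}, Iosevich,
Sawyer and Seeger \cite{ISS}, Robert and Sargos \cite{RS}, and Huang \cite{H2}.
\item If $h$ is long, its direction is nearly prescribed, and $a+\frac h2$ lies
near the cone over a shadow boundary of $K$. By a theorem of Blaschke, only
ellipsoids have all their shadow boundaries flat. We exploit the curvature of
this cone by passing to its dual, as Vaughan and Velani \cite{VV} and Huang
\cite{H1} did for plane curves, building on Huxley \cite{Hx}.
\end{itemize}

We write $e(t)=e^{2\pi it}$. Constants in $\lesssim$, $\approx$ and $O(\cdot)$
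may depend on $K$, on fixed exponents and on fixed cutoff functions. Outside the
definition of $S$, the large parameter $q$ need not be an integer.

\subsection*{2. Distance measure}

Define the measure $\sigma$ on $\partial K$ by $dx=t^{d-1}dt\,d\sigma$. Fix an
even $\psi\in C_0^\infty(-1,1)$ with $\psi\ge0$ and $\int\psi=1$, and let
$\psi_\delta(t)=\delta^{-1}\psi(t/\delta)$. For a real
$f\in C_0^\infty(\R^d\setminus\{0\})$, the localized distance measure and its
expected value are
\[
\nu_\delta(t)=\sum_{a\in\Z^d}f(a/q)\,\psi_\delta(t-N(a)),\qquad
\bar\nu(t)=t^{d-1}\int_{\partial K}f(tx/q)\,d\sigma(x)\quad(t>0).
\]
Call $\eta$ \emph{admissible} if $-1<\eta<0$, or if $d\ge3$, $K$ is not an
ellipsoid and $0\le\eta<\eta_d$.

\begin{theorem}\label{var}
There is an open ball $U$ of radius less than $\frac12$, centered at a unit
vector $x_0$, with the following property. For each admissible $\eta$ there are
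$\kappa>0$ and $n$ such that for $f\in C_0^\infty(U)$ and $\delta=q^{-1-\eta}$,
\[
\|\nu_\delta-\bar\nu\|_2^2\lesssim\|f\|_{C^n}^2\,q^{2d-1-\kappa}.
\]
\end{theorem}

Let $E_K(q,\delta,\theta)$ be the number of pairs of nonzero $a,b\in\Z^d\cap qK$
with
\[
|N(a)-N(b)|\le\delta,\qquad\Big\|\frac a{\|a\|}-\frac b{\|b\|}\Big\|\le\theta ,
\]
and let $E_K(q,\delta)=E_K(q,\delta,2)$. For $u,v\ge1$,
\begin{equation}\label{cells}
E_K(q,u\delta,v\theta)\lesssim uv^{d-1}E_K(q,\delta,\theta).
\end{equation}
To see this, cut space into cells of radial size $\delta$ and angular diameter
$\theta$. On the left each cell is paired with $O(uv^{d-1})$ cells, and we apply
$2nn'\le n^2+n'^2$ to the numbers of points in two such cells.

\begin{theorem}\label{energy}
If $d\ge3$ and $\eps>0$, then uniformly in $0<\theta\le2$,
\begin{equation}\label{loc}
E_K(q,1/q,\theta)\lesssim q^{d+\eps}+\theta^{d-1}q^{2d-2}.
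\end{equation}
In particular $E_K(q,1/q)\lesssim q^{2d-2}$. If $d=2$, then
$E_K(q,1/q)\lesssim q^2\log q$.
\end{theorem}

The Euclidean ball attains both bounds for $E_K(q,1/q)$.

\begin{corollary}\label{cor}
The set $N(\Z^d\cap qK)$ has a $\frac1q$-separated subset of size $\gtrsim q^2$
if $d\ge3$, and of size $\gtrsim q^2/\log q$ if $d=2$. For admissible $\eta$, it
has a $q^{-1-\eta}$-separated subset of size $\gtrsim q^{2+\eta}$.
\end{corollary}

Theorems \ref{energy} and \ref{var} are proved in Sections 3 and 4 respectively.
Here we derive their consequences.

\medskip\noindent{\bf Proof of Corollary \ref{cor}}
Cut $(0,q]$ into intervals of length $1/q$. By Cauchy--Schwarz,
$\gtrsim q^{2d}/E_K(q,1/q)$ of them contain a value of $N$, which proves the first
claim. For the second, fix a nonzero $f\ge0$ in Theorem \ref{var}. Then
$\bar\nu\gtrsim q^{d-1}$ on an interval of length $\approx q$, so the support of
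$\nu_\delta$ has measure $\gtrsim q$. Hence $N(\Z^d\cap qU)$ contains
$\gtrsim q/\delta$ values which are $\delta$-separated. Now rescale $q$ by a
constant. $\Box$

\medskip
To reach the limit set we must keep track of where a distance is realized. For a
closed ball $D$, let $X(D;q,\rho,r)$ be the set of values $t=N(z)$, taken over
those $z\in D$ for which there is no $c\in q^{-1}\Z^d$ with
\[
\|c-z\|\le\rho,\qquad\dist(c,t\,\partial K)\le r .
\]

\begin{lemma}\label{limit}
Let $0<c_0\le\frac1{100}$ and $\rho_i=c_0r_i$. Suppose that for each large $n$
there are closed balls $P_n,P_n'\subset B\cap S_1\cap\dots\cap S_n$ of radius
$2\rho_n$ such that, as $n\to\infty$,
\begin{equation}\label{sum}
\sum_{i>n}\big|X(P_n-P_n';\,q_i,\ \rho_{i-1}/2,\ 1.9\,r_i)\big|=o(r_n).
\end{equation}
Then $|\Delta_K(S)|>0$.
\end{lemma}

\noindent{\bf Proof}
The numbers $t=N(x-y)$ with $B(x,\rho_n)\subset P_n$ and $B(y,\rho_n)\subset P_n'$
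fill an interval of length $\gtrsim r_n$. For large $n$, a set of positive measure
of these $t$ avoids all the sets in (\ref{sum}). Fix such a $t$.

Suppose that $i>n$, $B(x,\rho_{i-1})\subset P_n$, $B(y,\rho_{i-1})\subset P_n'$
and $N(x-y)=t$. Then there are $c\in q_i^{-1}\Z^d$ and $v\in\R^d$ with
$\|c-(x-y)\|\le\rho_{i-1}/2$, $\|v\|\le1.9r_i$ and $N(c+v)=t$. Let $b$ be a point
of $q_i^{-1}\Z^d$ nearest to $y$, and let $a=b+c$. For large $n$ we have
$\sqrt d/q_i+r_i\le\rho_{i-1}/2$, so that
\[
B(a,r_i)\subset B(x,\rho_{i-1}),\qquad B(b,r_i)\subset B(y,\rho_{i-1}).
\]
In particular $a,b\in B$, so $B(a,r_i)$ and $B(b,r_i)$ lie in $S_i$. They contain
the balls of radius $\rho_i$ about $x'=a+v/2$ and $y'=b-v/2$, and $N(x'-y')=t$.
Repeating this step gives two nested sequences of balls. They shrink to points of
$S$ at $K$-distance $t$. $\Box$

\medskip\noindent{\bf Proof of Theorem \ref{main} (i) and (iii)}
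Choose an admissible $\eta$ with $2+\eta>d/s$, and choose $c_0$ with
$B(x_0,9c_0)\subset U$. For $\rho\le c_0$, cover $D=B(x_0,8c_0)$ by $O(\rho^{-d})$
balls $B(z_j,\rho/8)$ with $z_j\in D$. For each $j$ apply Theorem \ref{var} to a
cutoff $f\ge0$ which equals $1$ on $B(z_j,\rho/4)$ and is supported in
$B(z_j,\rho/2)$.

If $z\in B(z_j,\rho/8)$ and $t=N(z)$, then $\bar\nu(qt)\gtrsim(q\rho)^{d-1}$. If
also $\nu_\delta(qt)\ne0$, then some $c\in q^{-1}\Z^d$ within $\rho$ of $z$ has
$|N(c)-t|\le q^{-2-\eta}$. Chebyshev's inequality therefore gives a constant $C$
with
\begin{equation}\label{cheb}
|X(D;q,\rho,Cq^{-2-\eta})|\lesssim\rho^{-C}q^{-\kappa}.
\end{equation}

Let $\lambda=r_n/2$, and center $P_n$ at $\lambda x_0$ and $P_n'$ at $0$. Both
balls lie in $B(0,r_n)\subset B\cap S_1\cap\dots\cap S_n$. Moreover
$P_n-P_n'=\lambda D$, and
\[
X(\lambda D;q,\rho,r)=\lambda X(D;\lambda q,\rho/\lambda,r/\lambda).
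\]
Both $\lambda$ and $\rho_{i-1}$ are $q_i^{-o(1)}$ as $n\to\infty$, uniformly in
$i>n$. By (\ref{cheb}), the $i$th term of (\ref{sum}) is at most
$q_i^{-\kappa/2}$ for large $n$, and Lemma \ref{limit} applies. $\Box$

\medskip\noindent{\it Remark R1}
In \cite{IR} the statement about $S$ is inferred from a uniform lower bound for
$|\Delta_K(S_i)|$. Such a bound alone is not enough. Take $K=B$, $d\ge3$ and radii
$q_i^{-2}/100$. Then $|\Delta_K(S_i)|\gtrsim1$, but $\Delta_K(S_i)$ eventually
fills less than half of any given interval, so $\Delta_K(S)$ is null. The constant
in the radius therefore matters at the endpoint, and this accounts for the
numerical work below.

\subsubsection*{Ellipsoidal case}

We use two known theorems.

\smallskip\noindent(EMM) \cite[Theorem 2.1]{EMM}. Let $\tilde Q$ be a real
quadratic form of signature $(3,3)$, not proportional to a rational form. Let $I$
be a bounded open interval and $\Omega=\{\|v\|<g(v/\|v\|)\}$, where $g>0$ is
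continuous. As $q\to\infty$, the number of integer points in
$q\Omega\cap\tilde Q^{-1}(I)$ is asymptotic to the volume of this region, which is
$\approx q^4$.

\smallskip\noindent(DS) \cite{DS}, combined with the finiteness of the spinor
exceptional square classes \cite{Kn}. Let $Q$ be a positive definite integral
ternary form. Let $n\to\infty$ through integers which are primitively represented
by $Q$ over every $\Z_p$ and avoid a certain finite set of square classes. Then
$Q(a)=n$ is soluble in $\Z^3$, and the points $a/\sqrt n$ become equidistributed
on $\{Q=1\}$.

\begin{lemma}\label{gap}
Let $Q(x)=\frac12x\cdot Ax$ be a positive definite ternary form with coprime
integer coefficients. Every open interval of length $7.2(\det A)^{1/3}$ contains
an integer primitively represented by $Q$ over every $\Z_p$.
\end{lemma}

\noindent{\bf Proof}
The integer $\det A$ is even. Primes $p\nmid\det A$ impose no condition, because
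$Q$ then splits off a hyperbolic plane over $\Z_p$. For each $p\mid\det A$ we
shall choose a power $M_p$ of $p$ and some classes modulo $M_p$, all of whose
members are primitively represented over $\Z_p$. Let $\mu_p$ be the uniform
probability measure on these classes, and put
\[
\beta_p=\max_{k\not\equiv0}|\hat\mu_p(k)|,\qquad\gamma_p=1+(M_p-1)\beta_p .
\]

Let $\mu$ be the product measure modulo $M=\prod M_p$. Suppose that an open
interval with center $u$ and length $g$ misses its support. For
$W(x)=(1-2|x|/g)_+$ we then have $\sum_n\mu(n)W(n-u)=0$, while $\hat W\ge0$ and
$\hat W(0)=g/2$. By Poisson summation,
\[
g\le\sum_{k\in\Z}|\hat\mu(k)|\,\hat W(k/M)
\le\sum_{k\in\Z}\hat W(k/M)\prod_p\big(\beta_p+(1-\beta_p)1_{M_p\mid k}\big).
\]
Expand the product and use $\sum_k\hat W(k/m)=m\sum_nW(mn)\le m+g/2$. The right
side is at most $\prod\gamma_p+g/2$. Hence $g\le2\prod\gamma_p$.

Let $v_p$ be the exponent of $p$ in $\det A$. First let $p$ be odd. If $Q$ has
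rank two modulo $p$, it represents all units, and we get $\gamma_p=2$ with
$v_p\ge1$. If the rank is one, then $v_p\ge2$, and $Q$ represents all quadratic
residues or all non-residues. By the evaluation of the Gauss sum, $\gamma_p$ is
then $2+\sqrt p$ or $1+\sqrt{p+1}$, according as $p\equiv1$ or $3\pmod4$. For
either rank, $\gamma_pp^{-v_p/3}$ is at most $1.45$, $1.45$, $1.05$, $1.02$ for
$p=3,5,7,13$, and at most $1$ for all other odd $p$.

We claim that one can arrange $\gamma_2\le2^{(v_2+2)/3}$. If $A$ has an odd entry,
then $Q$ restricts to a form $ax^2+bxy+cy^2$ with $b$ odd. This represents all
odd numbers by Hensel's lemma, and $\gamma_2=2$ suffices. Otherwise
$Q\cong ux^2+Q'(y,z)$ over $\Z_2$, where $u$ is a unit and $Q'$ has an integral
matrix whose determinant has valuation $v=v_2-3$. Taking $x$ odd, we primitively
represent all of $u+c+8\Z_2$ for each value $c$ of $Q'$. We use the $2$-adic
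normal forms \cite[Chapter 8]{Ca}, with $u_1,u_2$ denoting units.
\begin{itemize}
\item If $v\ge4$, one class modulo $8$ gives $\gamma_2=8$.
\item If $1\le v\le3$, then $Q'$ is equivalent to one of $u_1y^2+2^vu_2z^2$,
$2u_1y^2+2u_2z^2$, $2u_1y^2+4u_2z^2$, $4yz$, $4(y^2+yz+z^2)$. Each has two values
differing by $4$ modulo $8$. We get a class modulo $4$, and $\gamma_2=4$.
\item If $v=0$, then $Q$ is odd and unimodular, so the splitting can be chosen
with $Q'=u_1y^2+u_2z^2$. We get the classes $u$ and $u+u_1$ modulo $4$, and
$\gamma_2=1+3/\sqrt2<2^{5/3}$.
\end{itemize}
This proves the claim. Finally,
$2\cdot2^{2/3}\cdot1.45^2\cdot1.05\cdot1.02<7.2$. $\Box$

\medskip\noindent{\bf Proof of Theorem \ref{main} (ii)}
Since $S$ increases with $s$, we may take $r_i=q_i^{-2}$. Restricting to a
coordinate subspace, we may also take $d=3$. We shall find a coordinate vector
${\bf e}$ and a ball $D$ about $2{\bf e}$ such that for each small $\rho>0$,
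\begin{equation}\label{ell}
|X(D;q,\rho,1.9q^{-2})|\to0\qquad(q\to\infty).
\end{equation}
This suffices. Indeed, $\pm{\bf e}$ are centers of balls of every $S_i$, so in
Lemma \ref{limit} we may center $P_n,P_n'$ at $\pm(1-r_n/2){\bf e}$. Then
$P_n-P_n'\subset D$ for large $n$. By (\ref{ell}) we can choose $\Phi_K$ so that
the $i$th term of (\ref{sum}) is at most $q_{i-1}^{-3}$.

Suppose first that $N^2$ is proportional to a form $Q$ as in Lemma \ref{gap}, and
let $\alpha=(\det A)^{1/3}$. By Hadamard's inequality, $\|A{\bf e}\|\ge\alpha$ for
some ${\bf e}$. Choose $D$ so that $\|\nabla Q\|\ge1.9\alpha$ near $D$. Given
$z\in D$, the lemma provides $n$ with $|n-q^2Q(z)|\le3.6\alpha$. Only $O(q)$
integers $n\lesssim q^2$ lie in the exceptional square classes, and they account
for a set of values $N(z)$ of measure $O(1/q)$. For the other $n$ and large $q$,
(DS) gives $c\in q^{-1}\Z^3$ within $\rho$ of $z$ with $Q(c)=nq^{-2}$. The distance
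from $c$ to $\{Q=Q(z)\}$ is at most $(3.6/1.9+o(1))q^{-2}<1.9q^{-2}$. This proves
(\ref{ell}).

Now suppose that $Q=N^2$ is not proportional to a rational form. Take any
${\bf e}$ and $D=B(2{\bf e},1)$. For a cutoff $f$ as in the proof of (\ref{cheb}),
let $m$ be the density of the image of $f\,dx$ under $Q$. For a small fixed
$\eps>0$ put
\[
v(u)=\sum_af(a/q)\psi_\eps(u-Q(a)),\qquad\bar v(u)=q\,m(u/q^2).
\]
Each of $\int\bar v^2$, $\int v\bar v$, $\int v^2$ equals $q^4\int m^2+o(q^4)$. The
second is a Riemann sum. The third follows from (EMM) for $Q(a)-Q(b)$, after
approximating the smooth weights by step functions. Hence
$\|v-\bar v\|_2^2=o(q^4)$. Chebyshev's inequality now gives (\ref{ell}) just as it
gave (\ref{cheb}). $\Box$

\subsection*{3. Poisson formula}

We use stationary phase with parameters \cite[\S1.1]{So} in the following form.
Suppose that $\Phi(\cdot,\varpi)$ has a single critical point $y_\varpi\in\R^n$,
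which is nondegenerate. Then for a smooth compactly supported amplitude $a$,
\[
\int a(y,\varpi)\,e(\lambda\Phi(y,\varpi))\,dy
=\lambda^{-n/2}b_\lambda(\varpi)\,e(\lambda\Phi(y_\varpi,\varpi)),
\]
where every derivative of $b_\lambda$ is bounded uniformly in $\lambda\ge1$.

A \emph{bump} will mean a smooth function with fixed compact support, each
derivative of which is bounded independently of all varying parameters. For bumps
$b_m$ and any $n$, integration by parts gives
\begin{equation}\label{orth}
\Big\|\sum_mc_mb_m(t/q)e(\lambda_mt)\Big\|_2^2
\lesssim q\sum_{m,m'}\frac{|c_mc_{m'}|}{(1+q|\lambda_m-\lambda_{m'}|)^n}.
\end{equation}

\subsubsection*{Theorem \ref{energy} for $d\ge3$}

By (\ref{cells}) we may assume that $\theta$ is small. Put
\[
Z(q)=\sup_{1\le M\le q}M^{-d}\max\{E_K(M,1/M,\theta),\,E_{K^*}(M,1/M,\theta)\}.
\]
Let $E'$ be the number of pairs counted by $E_K(q,1/q,\theta)$ for which
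$\max(N(a),N(b))>q/2$. We shall show that
\begin{equation}\label{rec}
E'\lesssim\theta^{d-1}q^{2d-1}L^{-1}+q^d(1+Z(L)),\qquad1\le L\le q .
\end{equation}
Granting this, take $L=q/A$, sum over dyadic shells, and do the same for $K^*$. We
obtain
\[
Z(q)\le C_A(1+\theta^{d-1}q^{d-2})+CZ(q/A)\qquad(q\ge A),
\]
with $C$ independent of $A$, while $Z(q)\le C_A$ for $q\le A$. We may assume
$\eps\le1\le d-2$. Choose $A$ with $A^\eps\ge2C$. Induction then gives
$Z(q)\le2C_A(q^\eps+\theta^{d-1}q^{d-2})$, which is (\ref{loc}).

If $q\theta\le1$, the pairs satisfy $\|a-b\|\lesssim1$ and (\ref{rec}) is trivial.
So let $q\theta>1$. Let $p$ run over a maximal $\theta$-separated subset of
$\partial K$, and let $n_p$ be the outer unit normal at $p$. Let $w_p\ge0$ be a
cutoff at scale $\theta$, equal to $1$ within a large constant multiple of
$\theta$ from $p$. Take an even Schwartz function $\varphi\ge0$ with $\varphi\ge1$
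on a large ball and $\operatorname{supp}\hat\varphi\subset K^*$. Set
\[
\nu_p(t)=t^{d-1}\!\int w_p(x)\sum_aL^d\varphi(L(tx-a))\,d\sigma(x)
=t^{d-1}\!\sum_{m\in\Z^d}\hat\varphi(m/L)\,\widehat{w_p\sigma}(tm).
\]
For $t\approx q$, each $a$ with $|N(a)-t|\le2/L$ and $\|a/N(a)-p\|\lesssim\theta$
contributes $\gtrsim L$ to $\nu_p(t)$. Hence
\[
LE'\lesssim\sum_p\int_{q/4}^{2q}\nu_p(t)^2\,dt .
\]
The term $m=0$ contributes $O(\theta^{d-1}q^{2d-1})$ to the right side. Let
$\nu_{p,M}$ be the part of the series with $M/2<N^*(m)\le M$, where $M=2^{-i}L$.
By the triangle inequality, (\ref{rec}) follows from
\begin{equation}\label{block}
\sum_p\int_{q/4}^{2q}|\nu_{p,M}|^2\,dt\lesssim q^dM(1+Z(L)).
\end{equation}
The terms $\pm m$ are conjugate, so we may keep only those with $m\cdot n_p\ge0$.
Put $\lambda=qM$ and $\gamma=\gamma_p(m)=\|m/\|m\|-n_p\|$, and rescale the support
of $w_p$ to unit size. When $\gamma/\theta$ is large, the phase $tm\cdot x$ has
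gradient $\approx\lambda\theta\gamma$ there. Its higher derivatives are always
$O(\lambda\theta^2)$.

\smallskip{\bf 1.} Suppose $\lambda\theta^2\ge1$. Then on $[q/4,2q]$, for any $n$
and with a bump $b$,
\[
\widehat{w_p\sigma}(tm)=\lambda^{-\frac{d-1}2}(1+\gamma/\theta)^{-n}\,
b(t/q)\,e(-tN^*(m)).
\]
For $\gamma\lesssim\theta$ this is stationary phase with large parameter
$\lambda\theta^2$. For larger $\gamma$, each integration by parts gains a factor
$\lambda\theta\gamma=\lambda\theta^2\cdot\gamma/\theta$. Each derivative in $t/q$
costs only $q(N^*(m)-m\cdot x)\lesssim\lambda\gamma^2\le(\lambda\theta\gamma)^2$.

Apply (\ref{orth}) and sum over $p$. The normals $n_p$ are
$\gtrsim\theta$-separated, so this sum produces a weight decaying rapidly in the
angle between $m$ and $m'$, at scale $\theta$. By (\ref{cells}) and $M\le L\le q$,
the left side of (\ref{block}) is
\[
\lesssim q^{2d-1}\lambda^{1-d}E_{K^*}(M,1/q,\theta)\lesssim q^dM(1+Z(L)).
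\]

\smallskip{\bf 2.} Suppose $\lambda\theta^2<1$. Now
$qm\cdot(x-p)=O(1+\lambda\theta\gamma)$ on the support of $w_p$, and integration by
parts gives
\[
\widehat{w_p\sigma}(tm)=\theta^{d-1}(1+\lambda\theta\gamma)^{-n}\,
b(t/q)\,e(-tm\cdot p).
\]
Since $q\theta>1$, we have $\lambda\theta\gamma_p(m')\gtrsim\dist(m',\R n_p)$. Also
$p\cdot n_p\approx1$. For fixed $p$ and $m$ it follows that
\[
\sum_{m'}(1+q|(m-m')\cdot p|)^{-n}(1+\lambda\theta\gamma_p(m'))^{-n}\lesssim1 .
\]
For fixed $m$,
$\sum_p(1+\lambda\theta\gamma_p(m))^{-n}\lesssim(\lambda\theta^2)^{1-d}$. So by
(\ref{orth}) the left side of (\ref{block}) is
$\lesssim q^{2d-1}\theta^{2d-2}M^d(\lambda\theta^2)^{1-d}=q^dM$. $\Box$

\subsubsection*{Theorem \ref{energy} for $d=2$}

In the plane we cannot afford to lose a constant factor at each step, so we make
the recursion exactly self-dual. Let $F=N^2/2$ and $w=(\det D^2F)^{1/4}$, and put
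\[
\mu=\sum_{a\ne0}w(a)N(a)^{-1/2}\delta_{N(a)} .
\]
Define $F^*,w^*,\mu^*$ in the same way from $K^*$. As $F$ and $F^*$ are Legendre
transforms of each other, $w^*(\nabla F)=1/w$. On $\partial K$, with arc length
$ds$ and curvature $k$, we have $d\sigma=ds/\|\nabla N\|$ and
$\det D^2F=k\|\nabla N\|^3$. For $m\ne0$ and $t\gtrsim1$, the two-term stationary
phase expansion therefore reads
\begin{align*}
t^{1/2}\widehat{w\sigma}(tm)={}&2w^*(m)N^*(m)^{-1/2}
\cos\big(2\pi tN^*(m)-\tfrac\pi4\big)\\
&+t^{-1}\sum_\pm c_m^\pm e(\pm tN^*(m))+O(t^{-2}\|m\|^{-5/2}),
\end{align*}
with $c_m^\pm=O(\|m\|^{-3/2})$. By Poisson summation,
$\mu=\sum_mt^{1/2}\widehat{w\sigma}(tm)$ as distributions on $t>0$.

Let $0\le\chi\le1$ be smooth, vanish near $(-\infty,0]$, and equal $1$ on a
half-line containing the support of $\mu$. Let $G(t)=e^{-\pi t^2}$ and
$G_L(t)=LG(Lt)$, where $L\ge1$. Two integrations by parts show that both
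\[
L\!\int(\chi(y)-\chi(t))G_L(t-y)e(\lambda y)\,dy
\quad\text{and}\quad\int\frac{\chi(y)}yG_L(t-y)e(\lambda y)\,dy
\]
are $O((1+|t|)^{-1}(1+|\lambda|/L)^{-2})$. Since $\mu=\chi\mu$, summation over $m$
gives
\begin{equation}\label{vor}
\mu*G_L(t)=\chi(t)\big(ct^{1/2}+2\operatorname{Re}(e^{-\pi i/4}Y(t))\big)
+O\Big(\frac{L^{1/2}}{1+|t|}\Big),
\end{equation}
where $c=\int w\,d\sigma$ and $Y(t)=\int e(t\lambda)G(\lambda/L)\,d\mu^*(\lambda)$.
Define
\[
I_K(q,L)=\frac1q\iint\exp\Big(-\frac\pi2\big(L^2(u-v)^2+q^{-2}(u+v)^2\big)\Big)
\,d\mu(u)\,d\mu(v).
\]
Evaluating the Gaussian integrals in $t$, we find
\begin{align*}
\int G(t/q)^2(\mu*G_L)^2\,dt&\ge\frac{qL}{\sqrt2}\,(1+q^{-2})^{-1/2}I_K(q,L),\\
\int G(t/q)^2|Y|^2\,dt&\le\frac{qL}{\sqrt2}\,I_{K^*}(L,q).
\end{align*}

Square the main term of (\ref{vor}) and integrate it against $G(t/q)^2$. The term
$c^2t$ gives $O(q^2)$. The terms with $t^{1/2}Y$, $Y^2$ and their conjugates have
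frequencies bounded away from zero, and four integrations by parts show that they
give $O(1)$. What remains is $2\int\chi^2G(t/q)^2|Y|^2$. This is at most
$\int G(t/q)^2|Y|^2$, because $|Y|$ is even.

The error term in (\ref{vor}) has squared $L^2$ norm $O(L)$. Take $L=q/2$ and use
$(x+y)^2\le(1+q^{-1})x^2+(1+q)y^2$. Since $I_K$ decreases in its second argument,
\begin{align*}
I_K(q,q)\le I_K(q,q/2)&\le(1+C/q)\,I_{K^*}(q/2,q)+C\\
&\le(1+C/q)\,I_{K^*}(q/2,q/2)+C .
\end{align*}
The same holds with $K$ and $K^*$ interchanged. The product of the factors
$1+C2^j/q$ over $2^j\le q$ is bounded, so iteration gives
$I_K(q,q)\lesssim\log q$. Finally, $E_K(q,1/q)\lesssim q^2I_K(q,q)$. $\Box$

\subsubsection*{Shells wider than $1/q$}

\begin{lemma}\label{coarse}
Let $d\ge2$, let $f$ be supported in $\frac12\le\|x\|\le\frac32$, and let
$1/q\le\delta\le1$. Then for some $n$,
\[
\|\nu_\delta-\bar\nu\|_2^2\lesssim\|f\|_{C^n}^2\,q^{2d-1}
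\big((q\delta)^{1-d}\log q+q^{-2}\big).
\]
\end{lemma}

\noindent{\bf Proof}
Poisson summation gives $\nu_\delta=\sum_m\psi_\delta*u_m$, where
\[
u_m(t)=t^{d-1}\int f(tx/q)\,e(-tm\cdot x)\,d\sigma(x)\qquad(t>0).
\]
Here $u_0=\bar\nu$, and $\|\psi_\delta*\bar\nu-\bar\nu\|_2^2\lesssim q^{2d-3}$. For
$m\ne0$, apply stationary phase and then integrate by parts in the convolution.
This gives bumps $b_m^\pm$ with
\[
\psi_\delta*u_m(t)=q^{d-1}(q\|m\|)^{-\frac{d-1}2}(1+\delta\|m\|)^{-2d}
\sum_\pm b_m^\pm(t/q)\,e(\pm tN^*(m)).
\]
By (\ref{orth}), (\ref{cells}) and Theorem \ref{energy}, the block
$M/2<N^*(m)\le M$ has squared norm
\[
\lesssim\frac{q^dM^{1-d}E_{K^*}(M,1/q)}{(1+\delta M)^{4d}}
\lesssim\frac{q^dM^{d-1}\log(2+M)}{(1+\delta M)^{4d-1}} .
\]
Sum the norms over dyadic $M$. Only finitely many derivatives of $f$ have been
used. $\Box$

\medskip\noindent{\it Remark R2}
Let $d=3$ and ${\cal E}(t)=\#(\Z^3\cap tK)-t^3\operatorname{Vol}K$. Theorem
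\ref{energy} also gives
\[
\frac1q\int_q^{2q}{\cal E}(t)^2\,dt\lesssim q^2\log q .
\]
This improves the bound $q^2\log^2q$ of \cite{ISS}, and is sharp for the ball by
Jarn\'{\i}k's theorem \cite{Ja}. Indeed, mollifying at scale $1/q$ bounds
$|{\cal E}(t)|$ by $O(q)+\sum_\pm|\tilde{\cal E}(t\pm1/q)|$, where for
$t\approx q$,
\[
\tilde{\cal E}(t)=q\sum_{m\ne0}\sum_\pm\|m\|^{-2}(1+\|m\|/q)^{-2}\,
b_m^\pm(t/q)\,e(\pm tN^*(m)).
\]
Apply (\ref{orth}) to $q^{-1}\tilde{\cal E}$. In the double sum, pairs $m,m'$ of
incomparable size give $O(1)$. Those of size $\approx M$ give $O((1+M/q)^{-3})$,
and the sum over dyadic $M$ is $O(\log q)$.

\subsection*{4. Proof of Theorem 2}

Lemma \ref{coarse} settles the case $\eta<0$. Assume from now on that $d\ge3$, $K$
is not an ellipsoid and $0\le\eta<\eta_d$. All estimates below are quadratic in $f$
and involve finitely many of its derivatives, so we omit the factor
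$\|f\|_{C^n}^2$.

We need a known counting result, uniformly in a parameter.

\begin{lemma}\label{huang}
Let $G=G_\omega$ be a smooth function near a compact set $X\subset\R^\ell$, with
nondegenerate Hessian, depending smoothly on a parameter $\omega$ in a compact set.
For $M\ge1$, $\vartheta>0$ and $\eps>0$, the number ${\cal M}$ of
$(k,j)\in\Z\times\Z^\ell$ with
\[
M\le k\le2M,\qquad j/k\in X,\qquad\dist(kG(j/k),\Z)\le\vartheta
\]
is $\lesssim\vartheta M^{\ell+1}+M^{\ell+\eps}$, uniformly in $\omega$.
\end{lemma}

\noindent{\bf Proof}
We may assume $\vartheta\le\frac12$. For $\ell=1$ the bound follows from
\cite[Theorem 3]{H1}. The constant there depends only on $\eps$, the interval, upper
and lower bounds for $|G''|$, and the Lipschitz constant of $G''$.

For $\ell\ge2$ the bound is in \cite{H2}; we repeat Huang's argument to exhibit
the uniformity. Suppose that the bound holds for all families with
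$\eps=\alpha>0$, as it trivially does for $\alpha=1$. After localizing in $X$ and
$\omega$, the Legendre transforms $G^*$ form a family of the same kind on a compact
set $X^*$. Let $J$ be an integer with $1\le J\le\min(M,1/(2\vartheta))$. Majorize
the last condition by the Fej\'er kernel of order $J$, and the first two by a smooth
weight. Poisson summation in $(k,j)$, stationary phase in $j$ and integration by
parts in $k$ give
\[
{\cal M}\lesssim\frac{M^{\ell+1}}J\Big(1+\sum_{1\le u\le J}(uM)^{-\ell/2}
\sum_{v\in\Z^\ell\cap uX^*}\big(1+M\dist(uG^*(v/u),\Z)\big)^{-2}\Big).
\]
By the hypothesis for $G^*$, the inner sums with $u\approx u_0\le M$ total
$O(u_0^{\ell+\alpha})$. As $\ell\ge2$ and $J\le M$, it follows that
\[
{\cal M}\lesssim M^{\ell+1}/J+M^{1+\ell/2}J^{\ell/2+\alpha-1}
\le M^{\ell+1}/J+M^\ell J^\alpha .
\]
The choice $J\approx\min(1/\vartheta,M^{1/(1+\alpha)})$ gives the bound with
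$\eps=\alpha/(1+\alpha)$. Iteration gives it with $\eps=1/n$ for every $n$. $\Box$

\subsubsection*{A curved shadow cone}

Let $F=N^2/2$. For $x\ne0$ the form $g=D^2F(x)$ is positive definite, and
$D^3F(x)(x,\cdot,\cdot)=0$ by homogeneity. Since $F$ is not a quadratic form, there
is an $x$ at which $D^3F(x)$ is nonzero on $T_x=\nabla F(x)^\perp$. The $g$-unit
sphere of $T_x$ is connected, because $d\ge3$. On it the function
$v\mapsto D^3F(x)(v,v,v)$ is odd and not identically zero, so its derivative is
somewhere nonzero. Thus there are $\omega,v\in T_x$ with
\begin{equation}\label{cubic}
g(\omega,v)=0,\qquad D^3F(x)(\omega,v,v)\ne0 .
\end{equation}

For a unit vector $\omega$, the shadow cone
$\Sigma_\omega=\{x\ne0:\nabla F(x)\cdot\omega=0\}$ is a smooth hypersurface with
tangent space $\{v:g(\omega,v)=0\}$. Its second fundamental form is a nonzero
multiple of $D^3F(x)(\omega,\cdot,\cdot)$. Choose unit vectors $\omega_0$ and
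$x_0\in\Sigma_{\omega_0}$ for which this form has the largest possible rank $\ell$.
By (\ref{cubic}), $\ell\ge1$.

After a signed permutation of the coordinates, the first axis is transversal to
$\Sigma_{\omega_0}$ at $x_0$, and the last coordinate of $x_0$ is positive. Write
points near $x_0$ as multiples of $(z,y,1)$, with $z\in\R$ and $y\in\R^{d-2}$. For
$\omega$ near $\omega_0$ and small $\tau$, put
\[
{\cal D}(z,y,\tau)=\int_{-1/2}^{1/2}\nabla N\big((z,y,1)+u\tau\omega\big)\cdot\omega\,du .
\]
We suppress the dependence on $\omega$, which is smooth throughout. Since
$\partial_z{\cal D}\ne0$, the equation ${\cal D}=v$ has a local solution
$z=\zeta(v,y,\tau)$ for small $v$. Let $\phi(y,\tau)=\zeta(0,y,\tau)$. These
functions are even in $\tau$, and $z=\phi(y,0)$ is the equation of $\Sigma_\omega$.
So $\phi_{yy}(y,0)$ has rank at most $\ell$, with equality at the base point.

Split $y=(y',y'')$ with $y'\in\R^\ell$, so that $\det\phi_{y'y'}\ne0$. The variable
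$y''$ may be absent. Let $\phi^*(\xi,y'',\tau)$ be the critical value of
$y'\mapsto\phi(y',y'',\tau)-\xi\cdot y'$. It is defined for $(\xi,y'')$ near a
product $\Xi\times Y$ of small closed balls about the base values, and it is even
in $\tau$. We shall use two facts about it.
\begin{itemize}
\item Its Hessian in $\xi$ is $-\phi_{y'y'}^{-1}$, which is nondegenerate.
\item The function $\phi^*(\xi,y'',0)$ is affine in $y''$. Indeed, its Hessian in
$y''$ is the Schur complement of $\phi_{y'y'}$ in $\phi_{yy}$, which vanishes by the
rank condition.
\end{itemize}
Choose a small closed neighborhood $\Omega$ of $\omega_0$ and a small ball $U$ about
$x_0$. We require that $y''\in Y$, and that $\nabla_{y'}\phi$ stay in the concentric
half of $\Xi$, for all points of $U$, all $\omega\in\Omega$ and all small $\tau$.

\subsubsection*{Lattice points near a bisector}

Set
\[
H_0=q^{\frac1{d-1}},\qquad H=q^{\eta_d}H_0=q^{\frac{2d}{5(d-1)}},
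\]
and let $q^{-1-\eta}\le\delta\le H_0/q$. Let $\psi^0(u)=2\psi(2u)-\psi(u)$ and
$\Psi=\psi^0*\psi^0$, so that $\Psi$ is even and $\int\Psi=0$. For $h\in\Z^d$ put
\[
{\cal T}_h=\sum_{a\in\Z^d}f\Big(\frac aq\Big)f\Big(\frac{a+h}q\Big)
\Psi\Big(\frac{N(a+h)-N(a)}\delta\Big).
\]

\begin{proposition}\label{bis}
There is $\kappa>0$ such that $|{\cal T}_h|\lesssim\delta q^{d-\kappa}/\|h\|$
whenever $H_0\le\|h\|\lesssim H$ and $\omega=h/\|h\|\in\Omega$.
\end{proposition}

\noindent{\bf Proof}
Let $\tau_0=\|h\|/q$ and $L=\tau_0/\delta$, so that $1\le L\lesssim Hq^\eta$. The
choice of $H$ gives
\begin{equation}\label{sizes}
\tau_0\lesssim q^{-2/5},\quad L\lesssim q^{4/5},\quad
L\tau_0^2\lesssim q^{-1/10},\quad L^2\tau_0\lesssim q^{1-2(\eta_d-\eta)} .
\end{equation}
Since $q^{d-1}/L=\delta q^d/\|h\|$, it suffices to show that for small $\eps>0$,
\begin{equation}\label{goal}
|{\cal T}_h|\lesssim\frac{q^{d-1+O(\eps)}}L
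\Big(\Big(\frac Lq\Big)^{1/2}+\frac{L^2\tau_0}q\Big).
\end{equation}
We call a contribution negligible if it is $O(q^{-n})$ for every $n$.

\smallskip{\bf 1.} Apply Poisson summation in the midpoint $x=a+h/2$. Write
$x=qr(z,y,1)$, where $r\approx1$. The argument of $\Psi$ is then
$u=qL\,{\cal D}(z,y,\tau_0/r)$, and we use $u$ as a variable in place of $z$. With
$m=(k,j,m_d)\in\Z\times\Z^{d-2}\times\Z$, we obtain
$|{\cal T}_h|\le q^{d-1}L^{-1}\sum_m|I_m|$, where
\[
I_m=\iint A_k(y,r)\,e\big(-qr(k\phi(y,\tau_0/r)+j\cdot y+m_d)\big)\,dy\,dr
\]
and, for a bump $b$,
\[
A_k(y,r)=\int\Psi(u)\,b\Big(\frac u{qL},y,r\Big)\,
e\Big(-qkr\Big[\zeta\Big(\frac u{qL},y,\frac{\tau_0}r\Big)
-\zeta\Big(0,y,\frac{\tau_0}r\Big)\Big]\Big)du .
\]
The last phase is $k/L$ times a function with bounded derivatives, whose
$u$-derivative is bounded away from zero. Hence $A_k$ and all its derivatives are
$O((1+|k|/L)^{-n})$. Since $\int\Psi=0$, we also have $I_0=O(1/(qL))$, which is
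acceptable in (\ref{goal}).

If $m\ne0$ and $\|(j,m_d)\|$ exceeds a large multiple of $|k|$, the phase of $I_m$
has gradient $\approx q\|m\|$. These terms are negligible in total, and so are those
with $|k|>q^\eps L$. By conjugation we are left with $1\le k\le q^\eps L$ and
$\|m\|\lesssim k$.

\smallskip{\bf 2.} Write $j=(j',j'')$ and $\xi=-j'/k$. If $\xi\notin\Xi$, integration
by parts in $y'$ shows that $I_m$ is negligible. Otherwise stationary phase in $y'$
gives $I_m=(qk)^{-\ell/2}J_m$, where, with a bump $b_m$,
\begin{align*}
J_m&=\iint b_m(y'',r)\,e\big(-r\beta_m(y'')-R_m(y'',r)\big)\,dy''\,dr,\\
\beta_m(y'')&=q\big(k\phi^*(\xi,y'',0)+j''\cdot y''+m_d\big),\\
R_m(y'',r)&=qkr\big(\phi^*(\xi,y'',\tau_0/r)-\phi^*(\xi,y'',0)\big).
\end{align*}
Let $\Lambda=1+q^{1+\eps}L\tau_0^2$. By (\ref{sizes}),
$\Lambda\lesssim q^{9/10+\eps}$ and $\Lambda\tau_0^2\lesssim\Lambda^{1/2}$. As
$\phi^*$ is even in $\tau$, all derivatives of $R_m$ are $O(\Lambda)$, and
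\begin{equation}\label{taylor}
R_m(y'',r)=c_m(y'')/r+O(\Lambda^{1/2})
\end{equation}
in the $C^2$ norm with respect to $r$.

The function $\beta_m$ is affine. Let $\Gamma_m=\sup_Y|\beta_m|$. The gradient of
$r\beta_m(y'')$ in $(y'',r)$ has size $\approx\Gamma_m$, so $J_m$ is negligible if
$\Gamma_m>q^\eps\Lambda$. For the remaining $m$ we claim that
\begin{equation}\label{J}
|J_m|\lesssim\min\big(1,\ \Gamma_m^{-1/2}+\Lambda^{1/2}\Gamma_m^{-1}\big).
\end{equation}
Fix $y''$ with $|\beta_m(y'')|\ge C\Lambda^{1/2}$, where $C$ is large, and use
(\ref{taylor}). If $|c_m|$ is less than a small multiple of $|\beta_m|$, the first
$r$-derivative of the phase has size $\approx|\beta_m|$ and the second is
$O(|\beta_m|)$. Otherwise the second derivative has size $\gtrsim|\beta_m|$. In both
cases the $r$-integral is $O(|\beta_m|^{-1/2})$, by integration by parts or by van der
Corput's lemma. For the other $y''$ we use the trivial bound. Since $\beta_m$ is
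affine, the proportion of $Y$ on which $|\beta_m|\le u$ is $O(u/\Gamma_m)$ for every
$u>0$. Integration in $y''$ gives (\ref{J}).

\smallskip{\bf 3.} Let $1\le\Gamma\le2q^\eps\Lambda$. We count the $m$ with
$M\le k\le2M$ and $\Gamma_m\le\Gamma$. Such an $m$ is determined by $(k,j')$. Indeed,
for two choices of $(j'',m_d)$, the difference of the functions $\beta_m/q$ is an
affine function with integer coefficients which is $o(1)$ on $Y$, hence zero.

Fix a rational point $y_1''\in Y$ with denominator $n_0$, taking $n_0=1$ if $y''$ is
absent. Put $G(\xi)=n_0\phi^*(-\xi,y_1'',0)$. Evaluating $\beta_m$ at $y_1''$ shows
that $\dist(kG(j'/k),\Z)\le n_0\Gamma/q$. By Lemma \ref{huang}, the number of $m$ is
\[
\lesssim\Gamma M^{\ell+1}/q+M^{\ell+\eps}.
\]
Combine this with (\ref{J}) and sum over dyadic $\Gamma$. Up to negligible terms,
\[
\sum_{m:\,M\le k\le2M}|I_m|\lesssim q^{O(\eps)}
\Big(\frac Mq\Big)^{\ell/2}\Big(1+\frac{\Lambda^{1/2}M}q\Big).
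\]
Now sum over dyadic $M\le q^\eps L\le q$. Since $\ell\ge1$ and
$(L/q)^{3/2}(qL\tau_0^2)^{1/2}=L^2\tau_0/q$, we obtain (\ref{goal}). $\Box$

\subsubsection*{Differencing}

Let $T=T_{x_0}$, which contains $\omega_0$, and let $\pi$ be the projection onto $T$
along $x_0$. Let $\Pi\subset T$ be a rectangular box centered at $0$, with one side of
length $H$ parallel to $\omega_0$ and $d-2$ sides of length $H_0$. Its volume is
$V=HH_0^{d-2}=q^{1+\eta_d}$. We have
\[
\nu_{\delta/2}(t)-\nu_\delta(t)=\frac1{V\delta}\int_T\ \sum_{a:\,\pi a\in z+\Pi}
f(a/q)\,\psi^0\Big(\frac{t-N(a)}\delta\Big)dz ,
\]
and the integrand vanishes outside a set of $z$ of measure $O(q^{d-1})$. Apply
Cauchy--Schwarz in $z$ and integrate in $t$. A pair $a,a+h$ receives the weight
$|\Pi\cap(\Pi+\pi h)|\le V$, which does not depend on $a$. Therefore
\begin{equation}\label{vdc}
\|\nu_{\delta/2}-\nu_\delta\|_2^2\lesssim\frac{q^{d-1}}{V\delta}
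\sum_{h:\,\pi h\in2\Pi}|{\cal T}_h| .
\end{equation}

If ${\cal T}_h\ne0$, there are $a,a+h\in qU$ whose norms differ by at most $2$. By the
mean value theorem, $\|h-\pi h\|\lesssim1+\eps_0\|h\|$, where $\eps_0$ is the radius
of $U$. Shrink $U$ so that $\eps_0$ is small in terms of $\Omega$. The $h$ which
contribute to (\ref{vdc}) then satisfy
\[
\|h\|\lesssim H,\qquad\dist(h,\R\omega_0)\lesssim H_0+\eps_0\|h\| .
\]
So there is $C_1\ge1$ such that either $\|h\|\le C_1H_0$, or one of $\pm h/\|h\|$ lies
in $\Omega$.

For the short vectors, (\ref{cells}), (\ref{loc}) and $H_0^{d-1}=q$ give
\[
\sum_{\|h\|\le C_1H_0}|{\cal T}_h|\lesssim E_K(Cq,2\delta,CH_0/q)
\lesssim(1+q\delta)\,q^{d+\eps}.
\]
As $q\delta\ge q^{-\eta}$, they contribute $O(q^{2d-1+\eps+\eta-\eta_d})$ to
(\ref{vdc}).

For the long vectors we use Proposition \ref{bis} and ${\cal T}_{-h}={\cal T}_h$.
There are $O(H_1^2H_0^{d-2})$ of them with $\|h\|\approx H_1$, so
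$\sum1/\|h\|\lesssim V$. They contribute $O(q^{2d-1-\kappa})$.

After decreasing $\kappa$, we conclude that
\[
\|\nu_{\delta/2}-\nu_\delta\|_2^2\lesssim q^{2d-1-\kappa},\qquad
q^{-1-\eta}\le\delta\le H_0/q .
\]
Choose $\delta_0=2^iq^{-1-\eta}$ in $(H_0/2q,\,H_0/q]$. Lemma \ref{coarse} gives
$\|\nu_{\delta_0}-\bar\nu\|_2^2\lesssim q^{2d-2}\log q$. Adding the $O(\log q)$
differences between the scales $\delta_0$ and $q^{-1-\eta}$ proves Theorem \ref{var}.
$\Box$

\medskip\noindent{\it Remark R3}
Theorem \ref{main}(i) is local. It holds for any norm such that $F=N^2/2$ is smooth
near some point $x$ at which $D^2F>0$ and $D^3F\ne0$. Indeed, let $F_0$ be the quadratic
form $\frac12D^2F(x)$. Then $F-F_0$ vanishes to third order along $\R x$. If $\chi$ is
an even cutoff, homogeneous of degree zero, adapted to a thin double cone about this
line, then $F_0+\chi(F-F_0)$ has positive definite Hessian. Run the proof for the
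resulting body, maximizing the rank $\ell$ only over an open cone about $x$ on which
$\chi=1$. All the distances produced are realized inside that cone. This covers the
$\ell^p$ norms with $1<p<\infty$, $p\ne2$. The case $p=d$ is among the questions
discussed in \cite{BIY}.

\begin{thebibliography}{99}\small

\bibitem{BIY} W. Burstein, A. Iosevich and A. Yavicoli, Falconer's conjecture through
descent and chaining, arXiv:2611.14867.

\bibitem{Ca} J. W. S. Cassels, {\it Rational Quadratic Forms}, Academic Press, 1978.

\bibitem{DORZ} X. Du, Y. Ou, K. Ren and R. Zhang, New improvement to Falconer distance
set problem in higher dimensions, arXiv:2309.04103.

\bibitem{DS} W. Duke and R. Schulze-Pillot, Representation of integers by positive
ternary quadratic forms and equidistribution of lattice points on ellipsoids,
{\it Invent. Math.} 99 (1990), 49--57.

\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes, Upper bounds and asymptotics in a
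quantitative version of the Oppenheim conjecture, {\it Ann. of Math.} 147 (1998),
93--141.

\bibitem{Fa} K. J. Falconer, On the Hausdorff dimensions of distance sets,
{\it Mathematika} 32 (1985), 206--212.

\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, On Falconer's distance set
problem in the plane, {\it Invent. Math.} 219 (2020), 779--830.

\bibitem{H1} J.-J. Huang, Rational points near planar curves and Diophantine
approximation, {\it Adv. Math.} 274 (2015), 490--515; arXiv:1403.7388.

\bibitem{H2} J.-J. Huang, The density of rational points near hypersurfaces,
{\it Duke Math. J.} 169 (2020), 2045--2077; arXiv:1711.01390.

\bibitem{Hx} M. N. Huxley, The rational points close to a curve,
{\it Ann. Scuola Norm. Sup. Pisa} 21 (1994), 357--375.

\bibitem{IL} K. Inami, J. Li, Y. Liang, B. Liu and F. Romero Acosta, On the proof of
Falconer distance conjecture, arXiv:2611.13789.

\bibitem{IR} A. Iosevich and M. Rudnev, Endpoint bounds for the non-isotropic Falconer
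distance problem associated with lattice-like sets, arXiv:math/0409283.

\bibitem{ISS} A. Iosevich, E. Sawyer and A. Seeger, Mean square discrepancy bounds for
the number of lattice points in large convex bodies, {\it J. Anal. Math.} 87 (2002),
209--230.

\bibitem{Ja} V. Jarn\'{\i}k, \"Uber die Mittelwerts\"atze der Gitterpunktlehre V,
{\it \v Casopis P\v est. Mat. Fys.} 69 (1940), 148--174.

\bibitem{Kn} M. Kneser, Darstellungsma\ss e indefiniter quadratischer Formen,
{\it Math. Z.} 77 (1961), 188--194.

\bibitem{Mu} W. M\"uller, On the average order of the lattice rest of a convex body,
{\it Acta Arith.} 80 (1997), 89--100.

\bibitem{OA} OpenAI, The Falconer distance conjecture in all dimensions, preprint, 2026,
github.com/openai/math.

\bibitem{RS} O. Robert and P. Sargos, Three-dimensional exponential sums with monomials,
{\it J. Reine Angew. Math.} 591 (2006), 1--20.

\bibitem{Sm} A. Smith, Lattice points in thickened parabolas and rational points near
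hypersurfaces, arXiv:2512.00202.

\bibitem{So} C. D. Sogge, {\it Fourier Integrals in Classical Analysis}, Cambridge
University Press, 1993.

\bibitem{VV} R. C. Vaughan and S. Velani, Diophantine approximation on planar curves: the
convergence theory, {\it Invent. Math.} 166 (2006), 103--124.

\end{thebibliography}

\end{document}
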